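\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Nonuniqueness for the nonlinear Vlasov--Fokker--Planck equation]
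{Nonuniqueness of smooth solutions to the nonlinear Vlasov--Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the nonlinear Fokker--Planck equation that conserves mass, momentum, and energy, on the torus of dimension $N\ge3$. For fixed collision frequency, we construct $C_c^\infty$ initial data from which a continuum of $C^\infty$ solutions emanates. These solutions are positive for $t>0$, have bounded density, mean velocity, and temperature, and satisfy the local conservation laws and the entropy identity. Such data are dense, and in dimension three their density vanishes at exactly one point. For the collision frequency $\rho^\alpha$ with $0<\alpha\le1$, which includes the Dougherty model, we obtain a continuum of classical solutions from data of class $C^\gamma$ for every $\gamma<2/\alpha-1$.
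\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Vlasov--Fokker--Planck equation}
The nonlinear Fokker--Planck operators of \cite[equation (20)]{Vi02} retain the conservation laws and the $H$-theorem of the Boltzmann equation, although their coefficients involve only the first moments of the unknown. Let $f=f(x,v,t)\ge0$ be a particle distribution on $\T^N\times\R^N$, where $\T^N=\R^N/\mathbb Z^N$. The corresponding Vlasov--Fokker--Planck (VFP) equation reads
\begin{equation}\label{main}
\pa_tf+v\cdot\nabla_xf=\rho_f^\alpha\,\nabla_v\cdot\big(T_f\nabla_vf+(v-u_f)f\big),\qquad f|_{t=0}=f_0,
\end{equation}
where $0\le\alpha\le1$ and
\[
\rho_f=\int_{\R^N}f\,dv,\qquad \rho_fu_f=\int_{\R^N}vf\,dv,\qquad N\rho_fT_f=\int_{\R^N}|v-u_f|^2f\,dv.
\]
The collision frequency is fixed when $\alpha=0$, and $\alpha=1$ is the Dougherty model of plasma physics \cite{Dou64}. The purpose of this paper is to decide whether the initial datum determines the solution.

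Let us recall what is known about the Cauchy problem. Close to a global Maxwellian, global regular solutions are constructed in \cite{LY21}; see \cite{BZZ24} for the coupling with an electric field. For large data and $\alpha=0$, Carlen and Gangbo \cite{CG04} obtained weak solutions for $L^2$ data with six velocity moments. Choi, Hwang, and Yoo \cite{CHY23} obtained global weak solutions, satisfying the conservation laws and the $H$-theorem, for all bounded data with finite entropy and three moments. Choi and Song \cite{CS25} then treated bounded domains and bounded collision frequencies, assuming only finite mass, energy, and entropy. These large-data theorems allow vacuum and leave uniqueness open. Large-data well-posedness is known for the simpler model in which $u_f$ and $T_f$ are constants \cite{AZ24,IM21}. For the Landau equation, the uniqueness theorem of \cite{HST20} for H\"older data excludes vacuum.

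In the opposite direction, convex integration has produced rough solutions of some related equations \cite{GGN26,Lu26}, and solutions of the BGK model may instantly leave exponentially weighted spaces \cite{LPY24}. The work closest to ours is the recent nonuniqueness theorem for the hard-sphere Boltzmann equation \cite{OAI26}. Its datum consists of infinitely many cold streams at geometrically decreasing scales, and its two solutions arise from approximations that differ by a vanishing seed. Our construction has the same general architecture. However, the datum of \cite{OAI26} is unbounded, the solutions are renormalized, and the seed is amplified by the gain term, which has no counterpart in \eqref{main}.

In the present work, we show that the solutions of \cite{CHY23} are not unique, and that uniqueness fails even among $C^\infty$ solutions with $C_c^\infty$ data. To our knowledge, this is the first nonuniqueness result for \eqref{main} in any class of solutions.

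\subsection{Conservation laws and entropy identity}
Suppose that, for $t>0$, a solution $f$ is positive, smooth, and rapidly decreasing in $v$ together with its derivatives. Integration by parts in $v$ gives the local conservation laws
\begin{equation}\label{cons}
\pa_t\int_{\R^N}(1,v,|v|^2)f\,dv+\nabla_x\cdot\int_{\R^N}v\otimes(1,v,|v|^2)f\,dv=0.
\end{equation}
The function $|\nabla_vf|^2/f$ is also rapidly decreasing, so we may multiply \eqref{main} by $1+\log f$. If $f$ is continuous up to $t=0$ and $f\le Ce^{-|v|}$, dominated convergence then yields
\begin{equation}\label{ent}
\iint f(t)\log f(t)\,dvdx+\int_0^t\!\!\iint\frac{\rho_f^\alpha}{T_ff}\,|T_f\nabla_vf+(v-u_f)f|^2\,dvdxds=\iint f_0\log f_0\,dvdx.
\end{equation}
All solutions constructed below satisfy \eqref{cons} and \eqref{ent}. Thus these identities cannot select one of them.

\subsection{Notations and main result}
Throughout, $N\ge3$. For $x\in\T^N$, represented in $[-\frac12,\frac12)^N$, we write
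\[
x'=x_1+\ii x_2\in\mathbb C,\qquad \bar x=(x_1,x_2,x_3),\qquad \Sigma=\{x\in\T^N:\bar x=0\}.
\]
Note that $\Sigma$ is a single point when $N=3$. We define $v'$ and $\bar v$ in the same way, and $\hat v\in\R^{N-1}$ is $v$ without its third component. We set $\jb v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^1_q}=\iint\jb v^q|f|\,dvdx$. Given a compact set $U\subset\T^N\times[0,\infty)$, we call $f(x,v,t)$ \emph{smooth on $U$} if it is $C^\infty$ for $(x,t)\in U$ and $v\in\R^N$, and each derivative is $O(\jb v^{-q})$ for every $q$.

\begin{definition}\label{def}
A continuous function $f$ on $\T^N\times\R^N\times[0,t_*]$ with $f|_{t=0}=f_0$ is a classical solution of \eqref{main} if
\begin{enumerate}[(i)]
\item $0\le f\le Ce^{-|v|}$, and $f$ is smooth on every compact set that does not meet $\Sigma\times\{0\}$;
\item for $t>0$, $f$ is strictly positive and satisfies \eqref{main} pointwise;
\item $\rho_f$, $u_f$, and $T_f$ are bounded on $\T^N\times(0,t_*]$.
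\end{enumerate}
\end{definition}

\begin{theorem}\label{thm}
Let $N\ge3$ and $\alpha\in[0,1]$, and set $\gamma_\alpha=2/\alpha-1$, with $\gamma_0=\infty$. Let $0\le F\in C_c^\infty(\T^N\times\R^N)$ vanish for $x$ near $\Sigma$, and let $\e>0$ and $0\le\gamma<\gamma_\alpha$. Then there exist $t_*>0$ and $f_0\ge F$ with the following properties.
\begin{enumerate}[(i)]
\item $f_0\in C^{\gamma'}$ for every $\gamma'<\gamma_\alpha$, $f_0=F$ for $|v|\ge2$, $\|f_0-F\|_{C^\gamma}\le\e$, and $\rho_{f_0}>0$ outside $\Sigma$.
\item There are a point $(x_\circ,t_\circ)\in\T^N\times(0,t_*)$ and an interval $I$ of positive length such that, for every $\theta\in I$, the equation \eqref{main} has a classical solution on $[0,t_*]$ with datum $f_0$ and
\[
T_f(x_\circ,t_\circ)=\theta.
\]
\item If $\alpha=0$, then $f_0\in C_c^\infty$ and all these solutions are smooth on $\T^N\times[0,t_*]$.
\end{enumerate}
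\end{theorem}

\begin{remark}
For $\alpha=0$, we may apply \cite[Theorem 1.1]{CHY23}, recalled above, to the datum $f(t_*)$. Each solution then extends to any time interval as a weak solution satisfying the conservation laws and the $H$-theorem.
\end{remark}

\begin{remark}
The admissible functions $F$ are dense among the nonnegative elements of $L^1_3\cap L^p$ for every $p<\infty$. Hence so are the data with a continuum of solutions. In particular, they accumulate at every global Maxwellian.
\end{remark}

\begin{remark}
The vacuum cannot be removed from (iii). By Lemma \ref{lem_stab} below, two smooth solutions with the same datum agree as long as their densities stay positive. For $\alpha=1$, the proof of that lemma shows that a classical solution which is smooth up to $t=0$ is the only classical solution with its datum, so (iii) is false in that case. We do not claim that $\gamma_\alpha$ is optimal for $\alpha>0$, and we do not treat $N=1,2$.
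\end{remark}

\subsection{Strategy of the proof}
A dilute stream that crosses a cold gas raises the temperature, and hence the diffusion coefficient, in proportion to its density. We use this effect to pass one bit of information along an infinite chain of thin sheets $g_k$, which move in the plane $x_3=0$.

The sheet $g_k$ meets $g_{k+1}$ at time $2^{-k}$ and meets $g_{k-1}$ at time $2^{-k+1}$. Under free transport, it is focused on the plane at the first meeting. By the second meeting it has split into two layers, and $g_{k-1}$ passes through the empty gap between them. If the gap of $g_{k+1}$ is empty, then $g_k$ is not heated and its own gap stays empty. If the gap of $g_{k+1}$ is filled, then $g_k$ is heated and diffusion fills its gap. Since the chain has no first sheet, both histories are compatible with the same datum.

Three difficulties have to be overcome. First, smoothness forces the densities of the sheets to decrease faster than any power of their sizes. Each sheet must therefore control a much denser one. For this, we let a cold buffer gas travel with each sheet until just before its second meeting, so that the sheet hardly heats itself.

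Second, during the second meeting a sheet does heat itself, and we have no useful regularity for the resulting coefficient. We therefore send it first through a dense gas whose temperature is known accurately. This adds an explicit Gaussian increment to the stochastic characteristics and gives two-sided density bounds.

Third, the equation degenerates at $\Sigma\times\{0\}$. We arrange that its ellipticity ratio at scale $2^{-k}$ is a power of a parameter $L_k$, which may grow as slowly as we wish. The constants in the regularity theory are then dominated by the decay of the amplitudes.

\subsection{Organization of the paper}
In Section \ref{sec:reg}, we construct the datum and solve a family of regularized problems on a common time interval. Section \ref{sec:trans} shows that the state of the gap is transmitted from each sheet to the next. Theorem \ref{thm} is proved in Section \ref{sec:main}. Appendix \ref{app} contains the proof of a local regularity estimate.

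\section{A regularized problem}\label{sec:reg}

We fix $R\ge2$ such that $F=0$ for $|v|\ge R$. We also fix an even smooth function $\zeta$, nonincreasing on $[0,\infty)$, with $\zeta=1$ on $[-1,1]$ and $\zeta=0$ outside $(-2,2)$. Finally, we fix an even smooth probability density $\Phi$ on $\R^N$, supported in the unit ball and vanishing near $\{v_3=0\}$.

\subsection{Construction of the initial data}
Let $(L_k)_{k\ge0}$ be a sequence with
\begin{equation}\label{Lk}
L_0=2,\qquad L_k\le L_{k+1}\le L_k+1,\qquad L_k\to\infty.
\end{equation}
It will be specified in Section \ref{sec:main}. We set
\[
r_k=2^{-k},\qquad \mu_k=\prod_{j=1}^kL_j^{-1},\qquad \sigma_k=(\mu_k^\alpha r_k)^{1/2},
\]
\[
\kappa_k=L_k^{-9/2}\sigma_k,\qquad \ell_k=L_k^{-5}r_k,\qquad \delta_k=L_k^{-20}r_k.
\]
Since $L_k\le k+2$, for all fixed $p,c>0$ we have
\begin{equation}\label{scales}
\frac{L_{k+1}}{L_k}\to1,\qquad L_k^pr_k\to0,\qquad \mu_kr_k^{-p}\to0,\qquad \mu_k^{-p}\exp(-cr_k^{-1/4})\to0.
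\end{equation}
Moreover, for fixed $p\in\R$ and $j_0\ge0$,
\begin{equation}\label{sums}
\sum_{j\ge(k-j_0)_+}L_j^p\mu_j\le CL_k^{p+j_0}\mu_k,\qquad \sum_{j\ge(k-j_0)_+}L_j^p\frac{\mu_j}{\sigma_j}\le CL_k^{p+j_0}\frac{\mu_k}{\sigma_k},
\end{equation}
because the ratios of consecutive terms tend to zero.

The chain starts at a large index $k_0$, which is chosen last, and we put $t_*=2r_{k_0}$. Unless otherwise stated, constants $c,C>0$ may depend on all the objects fixed so far, but not on $k$, $k_0$, or the parameters $n,\lambda$ introduced below.

\medskip\noindent
$\bullet$ (Trajectories) Let $e_k\in\R^N$ have $e_k'=\ii^k$ and all other components zero. The center of the $k$-th sheet follows the line
\[
z_k(t)=\ii^k(t-c_*r_k),\qquad c_*=\frac{6-2\ii}5.
\]
We have
\[
z_k(t)-z_{k+m}(t)=\ii^k\big[(1-\ii^m)t-c_*(1-(\ii/2)^m)r_k\big].
\]
For $m=1$, this equals $\ii^k(1-\ii)(t-r_k)$, so consecutive lines meet at time $r_k$. For $m\ge2$, the number $c_*(1-(\ii/2)^m)$ has modulus at least $0.9$ and argument between $-26^\circ$ and $-11^\circ$. On the other hand, $1-\ii^m$ is zero or has argument $0$ or $\pm45^\circ$. Hence
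\begin{equation}\label{sep}
|z_j(t)-z_k(t)|\ge\tfrac1{10}\max(r_j,r_k)\qquad\mbox{for } t\ge0,\ |j-k|\ge2.
\end{equation}
We use the moving coordinates
\begin{equation}\label{xi}
\xi_k=\frac{x'-z_k(t)}{\ii^ke^{-\ii\pi/4}\ell_k},\qquad\mbox{which satisfy}\qquad \xi_{k+1}=-\ii\,\frac{\ell_k}{\ell_{k+1}}\Big(\xi_k+\sqrt2\,\frac{t-r_k}{\ell_k}\Big).
\end{equation}
Here $2\le\ell_k/\ell_{k+1}\le2.1$ for large $k$. We also introduce the time intervals
\[
J_k=[r_k-30\ell_k,\,r_k+30\ell_k],\qquad H_k=[\tau_k-\ell_k,\,\tau_k],\qquad\mbox{where }\tau_k=\min J_{k-1}.
\]
The $k$-th sheet has its first meeting in $J_k$, is preheated in $H_k$, and has its second meeting in $J_{k-1}$.

\medskip\noindent
$\bullet$ (Sheets) Let
\[
\eta_1=\frac{x_3+r_kv_3}{\kappa_kr_k},\qquad \eta_2=\frac{x_3+2r_kv_3}{\kappa_kr_k}.
\]
These are the normalized heights of a free particle at the two meeting times. With $\xi_k$ evaluated at $t=0$, we define
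\begin{equation}\label{g0}
\begin{split}
g_{k,0}(x,v)=\frac{\mu_k}{L_k\kappa_k}\,&\zeta\Big(\frac{\re\xi_k}4\Big)\zeta(\im\xi_k)\;L_k^{10(N-1)}\zeta\big(L_k^{10}|\hat v-\hat e_k|\big)\\
&\times\zeta(L_k^2\eta_1)\Big[\zeta\Big(\frac{\eta_2}{L_k}\Big)-\zeta\Big(\frac{L_k\eta_2}2\Big)\Big].
\end{split}
\end{equation}
The last bracket is nonnegative. It vanishes in the gap $|\eta_2|\le2/L_k$ and equals one for $4/L_k\le|\eta_2|\le L_k$.

\medskip\noindent
$\bullet$ (Buffers) Write $\Phi_{k,a}(v)=a^{-N}\Phi((v-e_k)/a)$. For an interval $J$, let $\chi_{k,J}(t)=\zeta(1+\operatorname{dist}(t,J)/\delta_k)$. We prescribe the gas that the sheets should see on the plane $x_3=0$:
\begin{align*}
h_k(x',v,t)={}&\mu_k\Big[\zeta\Big(\frac{|\xi_k|}{10}\Big)\chi_{k,[0,\tau_k]}(t)+\zeta\Big(\frac{|\xi_k|}{50}\Big)\chi_{k,J_k}(t)\Big]\Phi_{k,L_k^{-10}}(v)\\
&+L_k^4\mu_k\,\zeta\Big(\frac{|\xi_k|}{10}\Big)\chi_{k,H_k}(t)\,\Phi_{k,L_k^{-2-3\alpha/2}}(v).
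\end{align*}
Since $v_3\ne0$ on its support, $h_k$ is the trace of a freely moving gas. Indeed, if we set
\[
b_{k,0}(x,v)=h_k\Big(x'-\frac{x_3}{v_3}v',\,v,\,-\frac{x_3}{v_3}\Big),
\]
then
\begin{equation}\label{trace}
b_{k,0}(x-tv,v)=h_k(x',v,t)\qquad\mbox{whenever }x_3=0.
\end{equation}

\medskip\noindent
$\bullet$ (The datum) To remove the vacuum outside $\Sigma$, we add the functions
\[
p_{k,0}(x,v)=\e_0L_k^{-30}\mu_k\,\zeta(|v|)\big(1-\zeta(|\bar x|/r_k)\big),\qquad k\ge2.
\]
Their sum converges in $C^\infty$ by \eqref{scales}. We fix $\e_0\in(0,1]$ so that its $C^\gamma$ norm is at most $\e/2$. Our datum is
\begin{equation}\label{f0}
f_0=F+\sum_{k\ge2}p_{k,0}+\sum_{k\ge k_0}b_{k,0}+\sum_{k>k_0}g_{k,0}.
\end{equation}

We record some direct consequences of the definitions. On the supports of $b_{k,0}$ and $g_{k,0}$,
\begin{equation}\label{supp}
|x'-z_k(0)|+|x_3|\le CL_k^{-2}r_k,\qquad |v-e_k|\le L_k^{-2},\qquad r_k\le|\bar x|\le2r_k.
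\end{equation}
On the support of $g_{k,0}$ we also have $|v_3|\le3L_k\kappa_k$ and $|x_3|\le3L_k\kappa_kr_k$. For $j=|a|+|b|$,
\begin{equation}\label{der}
\begin{split}
|\pa_x^a\pa_v^bb_{k,0}|+|\pa_x^a\pa_v^bp_{k,0}|&\le A_jL_k^{C_N(1+j)}\mu_k\,r_k^{-|a|},\\
|\pa_x^a\pa_v^bg_{k,0}|&\le A_jL_k^{C_N(1+j)}\mu_k\,\sigma_k^{-1-|b|}(\sigma_kr_k)^{-|a|}.
\end{split}
\end{equation}
Here $C_N$ depends only on $N$. We may take $A_j\ge\|F\|_{C^j}$, and $A_j$ is independent of the sequence $(L_k)$.

\subsection{Regularized initial data}
For $n>k_0$ and $\lambda\in[0,1]$, we obtain $f_0^{n,\lambda}$ from \eqref{f0} by three changes:
\begin{enumerate}[(a)]
\item all sums are stopped at $k=n$;
\item the last factor of $p_{n,0}$ is replaced by $1$;
\item in $g_{n,0}$, the term $\zeta(L_n\eta_2/2)$ is multiplied by $1-\lambda$.
\end{enumerate}
Thus $f_0^{n,\lambda}\in C_c^\infty$ has positive density, and the gap of its smallest sheet is empty for $\lambda=0$ and filled for $\lambda=1$. These data are uniformly bounded, and \eqref{supp} and \eqref{der} remain valid.

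We divide $\T^N\times[0,t_*]$ into the regions
\[
\Omega_k=\{(x,t): r_{k+1}<\max(|\bar x|,t,r_n)\le r_k\},\qquad 0\le k\le n,
\]
and introduce the weight
\[
\omega_\sigma(v)=e^{-|v|}\big(1+\sigma^{-1}\jb{v_3/\sigma}^{-2}\big).
\]
Each velocity moment of $\omega_\sigma$ is bounded uniformly in $\sigma\in(0,1]$.

\begin{proposition}\label{prop_reg}
There is a constant $C_1$ such that the following holds with $\Gamma_k=C_1L_k^{C_1}$, provided $k_0$ is large. For all $n>k_0$ and $\lambda\in[0,1]$, the equation \eqref{main} with datum $f_0^{n,\lambda}$ has a solution $f=f^{n,\lambda}$, smooth on $\T^N\times[0,t_*]$, such that:
\begin{enumerate}[(i)]
\item $\rho_f\le C$ and $|u_f|^2+NT_f\le5R^2$;
\item on $\Omega_k$, we have $0\le f\le\Gamma_k\mu_k\omega_{\sigma_k}$ and $\min(\rho_f,\rho_fT_f)\ge\mu_k/\Gamma_k$;
\item on $\Omega_k$, we have $\jb v^m|\nabla_{x,v,t}^jf|\le\mathsf K(m,\Gamma_k)\mu_k\sigma_k^{-E_m}$ for $0\le j\le m$, where the function $\mathsf K$ and the exponents $E_m$ do not depend on $(L_k)$, $k_0$, $n$, or $\lambda$;
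\item for fixed $n$ and $(x,t)$, the value $T_f(x,t)$ is continuous in $\lambda$.
\end{enumerate}
\end{proposition}

To prove this proposition, we first study the equation with frozen coefficients.

\subsection{A linearized equation}
Given smooth fields $(\rho,u,T)$ with $\rho,T>0$, we set $\nu=\rho^\alpha$, $D=\rho^\alpha T$, and
\[
\cL g=\pa_tg+v\cdot\nabla_xg-D\Delta_vg-\nu\nabla_v\cdot((v-u)g).
\]
We write $\cL_f$ when the fields are those of $f$. We call the fields \emph{admissible} if
\begin{equation}\label{adm}
|u|^2+NT\le5R^2\qquad\mbox{and}\qquad \rho\le KL_k^A\mu_k\quad\mbox{on }\Omega_k,\quad 0\le k\le n.
\end{equation}
The constants $A,K\ge1$ will be fixed in Lemma \ref{lem_inv}. Note that \eqref{adm} implies $\nu+D\le C_{A,K}$.

As in \cite{CHY23}, we use the Feynman--Kac formula. Starting from $(x,v,t)$, we solve
\[
d\tilde X=-\tilde V\,d\mathsf s,\qquad d\tilde V=\nu(\tilde V-u)\,d\mathsf s+\sqrt{2D}\,d\mathsf B,\qquad (\tilde X,\tilde V)|_{\mathsf s=0}=(x,v),
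\]
where $\mathsf B$ is a Brownian motion and the coefficients are evaluated at $(\tilde X,t-\mathsf s)$. We label the path by the physical time $s=t-\mathsf s$ and denote it by $(X(s),V(s))$. Thus the filtration runs from $s=t$ down to $s=0$. The solution of $\cL g=0$ with datum $g_0\in C_c^\infty$ is
\begin{equation}\label{FK}
g(x,v,t)=\EE\Big[e^{N\int_0^t\nu(X(s),s)\,ds}\,g_0(X(0),V(0))\Big].
\end{equation}
For admissible fields and large $k_0$, the exponential factor lies in $[1,2]$. The solution is smooth on $\T^N\times[0,t_*]$. Indeed, the derivatives of the flow have moments $O(e^{C|v|})$, while the path reaches $\supp g_0$ with probability $O(e^{-c|v|^2})$, with constants depending on the fields and on $g_0$.

We repeatedly use the exponential inequality \cite[Chapter IV]{RY99}: a continuous martingale $M$ starting from zero, with total quadratic variation $[M]$, satisfies
\begin{equation}\label{mart}
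\PP\big(\sup|M|\ge a,\ [M]\le q\big)\le2e^{-a^2/(2q)}.
\end{equation}
Together with Gr\"onwall's lemma, it shows that for large $k_0$ the event
\begin{equation}\label{good}
\cG=\Big\{\sup_{0\le s\le t}|V(s)-v|\le t^{1/4}\jb v\Big\}\qquad\mbox{satisfies}\qquad \PP(\cG^c)\le\exp(-|v|^2-t^{-1/3}).
\end{equation}
On $\cG$ we also have $|X(s)-x+(t-s)v|\le t^{5/4}\jb v$.

\begin{lemma}\label{lem_inv}
There are $A$, $K$, and $C_1$ such that the following holds for large $k_0$. If the fields are admissible, then the solution $f$ of $\cL f=0$ with datum $f_0^{n,\lambda}$ has admissible fields and satisfies Proposition \ref{prop_reg} (ii).
\end{lemma}

\begin{proof}
Let $(x,t)\in\Omega_k$. In this proof, $B$ and $j_0$ depend only on $N$ and $R$, and $C$ may depend on $A$ but not on $K$. The contribution of $\cG^c$ to \eqref{FK} is at most
\begin{equation}\label{tail}
C\exp(-|v|^2-t^{-1/3})\le C\mu_ke^{-|v|},
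\end{equation}
since $t\le r_k$. For $|v|\ge2R$, there is no other contribution.

\medskip\noindent
$\bullet$ (Upper bound) Let $|v|\le2R$. On $\cG$, the path satisfies $|\bar X(s)|\le2^{j_0}r_k$. Hence only terms with index $j\ge k-j_0$ contribute, and $F$ contributes only for bounded $k$. From \eqref{sums} and \eqref{der}, we get
\[
f_0^{n,\lambda}(X(0),V(0))\le CL_k^B\mu_k\Big(1+\sigma_k^{-1}\mathbf 1_{\{|V_3(0)|\le CL_k^B\sigma_k\}}\Big).
\]
Along the path, \eqref{adm} gives $\nu+D\le CKL_k^{A+j_0}\mu_k^\alpha$. Put $\Theta=CK^{1/2}L_k^{A/2+B}$, with $B\ge j_0$ and $C$ large. On $\cG$, both the drift and the quadratic variation of $V_3$ are at most $\Theta^2\sigma_k^2$. Consequently
\[
\PP\big(\cG,\ |V_3(0)|\le\Theta\sigma_k\big)\le Ce^{-|v_3|/(\Theta\sigma_k)}.
\]
This follows from \eqref{mart} if $\Theta\sigma_k\le1$, and from $|v|\le2R$ otherwise. We conclude that, for all $v$,
\[
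f\le CL_k^B\mu_ke^{-|v|}\big(1+\sigma_k^{-1}e^{-|v_3|/(\Theta\sigma_k)}\big)\le CL_k^B\Theta^2\mu_k\omega_{\sigma_k}.
\]
Integrating the first inequality gives $\rho_f\le CK^{1/2}L_k^{A/2+2B}\mu_k$. We choose $A=4B$, and then $K$ with $CK^{1/2}\le K$. This reproduces the density bound in \eqref{adm}.

\medskip\noindent
$\bullet$ (Lower bound) Consider the velocities with $|v|\le\frac12$, $|\bar v|\ge\frac14$, and $\bar v\cdot\bar x\le0$. They form a set of measure at least $c$. For these velocities, on $\cG$,
\[
|V(0)|\le1\qquad\mbox{and}\qquad|\bar X(0)|\ge\tfrac18\max(|\bar x|,t).
\]
Thus $p_{j,0}(X(0),V(0))=\e_0L_j^{-30}\mu_j$ for $j=\min(k+5,n)$, and $f\ge cL_k^{-35}\mu_k$ on this set. A fixed fraction of the set lies at distance at least $c$ from $u_f$. Therefore
\[
\min(\rho_f,\rho_fT_f)\ge cL_k^{-35}\mu_k.
\]

\medskip\noindent
$\bullet$ (Bound on $u_f$ and $T_f$) By \eqref{tail},
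\[
\rho_f(|u_f|^2+NT_f)=\int_{\R^N}|v|^2f\,dv\le4R^2\rho_f+C\exp\big(-\tfrac12t_*^{-1/3}-\tfrac12r_k^{-1/3}\big).
\]
If $k_0$ is large, the lower bound and \eqref{scales} show that the last term is at most $R^2\rho_f$ for every $k$.
\end{proof}

The next lemma turns these bounds into derivative estimates. Its proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem_smooth}
Let $0<r,\mu\le1$, $\sigma=(\mu^\alpha r)^{1/2}$, $\Gamma\ge2$, $t_0>0$, and
\[
U=\{(x,t):|x-x_0|\le r,\ (t_0-r)_+\le t\le t_0\}.
\]
Let $f^1,f^2,\dots$ be smooth on $U$ and satisfy there
\[
\cL_{f^l}f^{l+1}=0,\qquad 0\le f^l\le\Gamma\mu\omega_\sigma,\qquad \min(\rho_{f^l},\rho_{f^l}T_{f^l})\ge\mu/\Gamma.
\]
If $t_0\le r$, assume in addition that, for $|x-x_0|\le r$ and $j=|a|+|b|$,
\[
|\pa_x^a\pa_v^bf^l(x,v,0)|\le A_j\Gamma^{1+j}\mu\,(\sigma r)^{-|a|}\sigma^{-|b|}\omega_\sigma(v).
\]
Then, for every $m$,
\[
\jb v^m|\nabla_{x,v,t}^jf^l(x_0,v,t_0)|\le\mathsf K(m,\Gamma)\,\mu\,\sigma^{-E_m}\qquad\mbox{for }0\le j\le m,\quad l\ge E_m.
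\]
Here $E_m$ depends only on $m$ and $N$. The function $\mathsf K$ is nondecreasing in both arguments and depends only on $N$, $\alpha$, and $(A_j)$.
\end{lemma}

\begin{lemma}\label{lem_stab}
Let $f,\tilde f,\phi,\tilde\phi$ be smooth on $\T^N\times[0,t_*]$, where $\phi,\tilde\phi\ge0$ have positive densities. If $\cL_\phi f=\cL_{\tilde\phi}\tilde f=0$, then
\[
\|(f-\tilde f)(t)\|_{L^1_2}\le\|(f-\tilde f)(0)\|_{L^1_2}+C\int_0^t\big(\|f-\tilde f\|_{L^1_2}+\|\phi-\tilde\phi\|_{L^1_2}\big)\,ds.
\]
Here $C$ depends only on bounds for the fields $\rho$, $1/\rho$, $u$, $T$ of $\phi$ and $\tilde\phi$, and on $\sup_{x,t}\sum_{j\le2}\int\jb v^3|\nabla_v^j\tilde f|\,dv$. For $\alpha=1$, the bound on $1/\rho$ is not needed.
\end{lemma}

\begin{proof}
Kato's inequality gives $\cL_\phi|f-\tilde f|\le|(\cL_{\tilde\phi}-\cL_\phi)\tilde f|$. We integrate this against $\jb v^2$ and use
\[
D\Delta_v\jb v^2-\nu(v-u)\cdot\nabla_v\jb v^2\le C\jb v^2.
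\]
Under the stated bounds, $D$, $\nu$, and $\nu u$ are Lipschitz functions of the moments $\int(1,v,|v|^2)\phi\,dv$, and the inequality follows. For $\alpha=1$, these functions are $\rho T$, $\rho$, and $\rho u$. Their gradients are bounded on the convex cone $\{|\rho u|\le C\rho\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_reg}]
Let $f^1$ solve the linear equation with the admissible constant fields $(\mu_n,0,1/N)$. Define $f^{l+1}$ by $\cL_{f^l}f^{l+1}=0$, always with datum $f_0^{n,\lambda}$. By Lemma \ref{lem_inv}, every $f^l$ satisfies (i) and (ii).

For $(x_0,t_0)\in\Omega_k$ with $t_0>0$, we apply Lemma \ref{lem_smooth} with $r=r_k/8$ and $\mu=\mu_k$. The set $U$ meets only the regions $\Omega_j$ with $|j-k|\le1$. At $t=0$, it meets only sheets and buffers with $|j-k|\le3$, and the functions $p_{j,0}$ with $|j-k|>3$ are independent of $x$ there. By \eqref{sums} and \eqref{der}, the hypotheses of the lemma hold with $\Gamma=\Gamma_k$, after enlarging $C_1$. Hence $f^l$ satisfies (iii) for $l\ge E_m$, after multiplying $\mathsf K$ by a factor depending only on $m$ and $N$.

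For fixed $n$, Lemma \ref{lem_stab} now gives, for large $l$,
\[
\|(f^{l+1}-f^l)(t)\|_{L^1_2}\le C_n\int_0^t\|f^l-f^{l-1}\|_{L^1_2}\,ds.
\]
Thus $(f^l)$ is a Cauchy sequence in $C([0,t_*];L^1_2)$. By (iii), it also converges in every weighted $C^m$ norm. The limit solves \eqref{main} and satisfies (i)--(iii). Finally, Lemma \ref{lem_stab} shows that $\lambda\mapsto f^{n,\lambda}$ is continuous in $C([0,t_*];L^1_2)$. Together with (ii) and (iii), this gives (iv).
\end{proof}

\section{Transmission between the sheets}\label{sec:trans}

In this section, $f=f^{n,\lambda}$, and $\rho,u,T,\nu,D$ are its fields. Let $g_k$ and $b_k$ be the solutions of $\cL_fg=0$ whose data are the terms $g_{k,0}$ and $b_{k,0}$ of $f_0^{n,\lambda}$. We put $g_{k_0}=g_{n+1}=0$. The gap of the $k$-th sheet during its second meeting is
\[
\cW_k=\{(x,t):t\in J_{k-1},\ |x_3|\le\kappa_kr_k/L_k\}.
\]
We say that this gap is \emph{empty} if
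\[
\rho_{g_k}\le L_k^{-20}\mu_k\quad\mbox{on }\cW_k,
\]
and that it is \emph{filled} if
\[
\rho_{g_k}\ge L_k^{-4}\mu_k\quad\mbox{on }\cW_k\cap\{|\re\xi_k|\le2,\ |\im\xi_k|\le\tfrac12\}.
\]

\begin{proposition}\label{prop_trans}
Let $k_0$ be large and $k_0<k\le n$. The gap of $g_k$ is empty if $\lambda=0$, and it is filled if $\lambda=1$.
\end{proposition}

From now on, $k_0<k\le n$, and we drop the index $k$ from $L,r,\mu,\sigma,\kappa,\ell$.

\subsection{The diffusion coefficient along a sheet}
We call a function \emph{negligible} if it is bounded by $C\exp(-|v|^2-cr^{-1/4})$. By \eqref{scales}, its moments are $O(L^{-p}\mu)$ for every $p$. For $t\le6r$ and any part of the datum, the contribution of $\cG^c$ to \eqref{FK} is negligible.

Suppose that $t\le6r$, that $\cG$ holds, and that the path ends in $\supp g_{k,0}$. Then its starting point satisfies
\begin{equation}\label{rel}
|\xi_k|\le9,\qquad|\hat v-\hat e_k|\le3L^{-10},\qquad|x_3|\le\tfrac12r^{6/5},\qquad|v_3|\le\tfrac1{10}r^{1/5}.
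\end{equation}
Thus $g_k$ is negligible where \eqref{rel} fails, and in particular for $|v-e_k|>4L^{-10}$. Conversely, suppose that \eqref{rel} holds and $t\le\max J_{k-1}$. On $\cG$, the coordinate $\xi_k$ then varies by at most $CL^{-5}$ along the path, and the path stays in the tube
\[
\cT_k=\{(x,t):0\le t\le\max J_{k-1},\ |\xi_k|\le10,\ |x_3|\le r^{6/5}\}.
\]
We denote by $S_k$ the set of times within distance $3\delta_k$ of an endpoint of $H_k$.

\begin{lemma}\label{lem_dec}
On $\cT_k$, we have
\[
f=g_k+h_k+\mathbf 1_{J_k}(t)\,g_{k+1}+\mathbf 1_{J_{k-1}\cup S_k}(t)\,(g_{k-1}+h_{k-1})+\cR,
\]
where $\int\jb v^2|\cR|\,dv\le CL^{-26}\mu$.
\end{lemma}

\begin{proof}
We apply \eqref{FK} to the different parts of the datum. Suppose that $\cG$ holds and that a path from $\cT_k$ ends in the support of $b_{j,0}$ or $g_{j,0}$. Then \eqref{supp} gives
\[
|z_j(t)-z_k(t)|\le CL_j^{-2}(r_j+r)+Cr^{5/4}+10\ell.
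\]
For large $k_0$ and $|j-k|\ge2$, this contradicts \eqref{sep}. Hence the total contribution of these terms is negligible, and so is that of $F$.

The terms $p_{j,0}$ contribute on $\cG$ only if $|v|\le3$, and then $|\bar X(0)|\le16r$. By \eqref{sums}, their contribution is at most
\[
C\sum_{j\ge k-4}L_j^{-30}\mu_j\le CL^{-26}\mu.
\]
For $|j-k|\le1$, it follows from \eqref{trace}, \eqref{der}, and \eqref{good} that
\[
|b_j-h_j|\le L^Cr^{1/5}\mu\,\mathbf 1_{\{|v|\le3\}}
\]
up to a negligible function. By \eqref{scales}, this difference can be put into $\cR$.

It remains to locate the neighbors, using $|z_j(t)-z_{j+1}(t)|=\sqrt2|t-r_j|$. The function $h_{k+1}$ vanishes for $t\ge r-29\ell$, and at earlier times its support does not reach $\cT_k$. On $\cT_k$, the function $h_{k-1}$ vanishes for $t\le\tau_k-\delta_{k-1}$, and $\delta_{k-1}\le3\delta_k$. Finally, \eqref{rel} with indices $k\pm1$ shows that, on $\cT_k$, the sheet $g_{k+1}$ is negligible for $t\notin J_k$ and $g_{k-1}$ is negligible for $t\notin J_{k-1}$.
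\end{proof}

We shall prove that, for a constant $Q\ge1$, all $k_0<k\le n$, and all $x$,
\begin{equation}\label{boot}
\rho_{g_k}\le Q\mu_k\quad\mbox{for }t\le\max J_{k-1},\qquad\qquad \rho_{g_k}\le QL_k^{-3}\mu_k\quad\mbox{for }t\in J_{k-1}.
\end{equation}
Until this is done, the constants $c,C$ are independent of $Q$, and $k_0$ is large depending on $Q$.

\begin{lemma}\label{lem_D}
Suppose that \eqref{boot} holds for $t<\bar t$. Let $(x,t)\in\cT_k$ with $t<\bar t$.
\begin{enumerate}[(i)]
\item If $t\in J_j\setminus S_k$ with $j\in\{k-1,k\}$, then $\mu_j/2\le\rho\le CQ\mu_j$ and
\begin{equation}\label{junction}
c\min(\rho_{g_{j+1}},\mu_j)-CL^{-20}\mu_j\le\rho T\le C\rho_{g_{j+1}}+CQL^{-20}\mu_j.
\end{equation}
In particular, $D\le CQL^{-4}\mu_j^\alpha$.
\item If $t\in H_k\setminus S_k$, then $|D/D_*-1|\le CQL^{-4}$, where $D_*=c_\Phi L^{\alpha-4}\mu^\alpha$ and $c_\Phi=\frac1N\int|v|^2\Phi\,dv$.
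\item If $t\notin J_k\cup H_k\cup J_{k-1}\cup S_k$, then $D\le CQL^{-20}\mu^\alpha$.
\item In all cases, $\nu+D\le CQL^4\mu^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem_dec} together with the identities
\[
D=\rho^{\alpha-1}\,\rho T,\qquad N\rho T=\int|v-e|^2f\,dv-\rho|u-e|^2\quad(e\in\R^N).
\]

(i) The relevant part of $\cT_k$ lies in $\{|\xi_j|\le50\}$. Hence
\[
f=g_j+g_{j+1}+a\mu_j\Phi_{j,L_j^{-10}}+\cR\qquad\mbox{with }1\le a\le2,
\]
which gives the bounds on $\rho$. Taking $e=e_j$ gives the upper bound in \eqref{junction}. Since $|e_j-e_{j+1}|=\sqrt2$, the velocity $u$ is at distance at least $0.7$ from one of $e_j$ and $e_{j+1}$. Keeping only the buffer or only $g_{j+1}$ in $\int|v-u|^2f\,dv$ gives the lower bound. The bound on $D$ follows from $\rho_{g_{j+1}}\le CQL^{-4}\mu_j$.

(ii) Here
\[
f=g_k+\mu\Phi_{k,L^{-10}}+L^4\mu\Phi_{k,L^{-2-3\alpha/2}}+\cR.
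\]
Since $\Phi$ is even, we find
\[
\rho=L^4\mu+O(Q\mu),\qquad \rho|u-e_k|\le CQL^{-10}\mu,\qquad \rho T=c_\Phi L^{-3\alpha}\mu+O(QL^{-20}\mu).
\]
This gives the assertion.

(iii) Here $f=g_k+a\mu\Phi_{k,L^{-10}}+\cR$ with $1\le a\le2$. Thus $\rho\ge\mu/2$ and $\rho T\le CQL^{-20}\mu$.

(iv) We have $\rho\le CQL^4\mu$ and $T\le C$.
\end{proof}

\subsection{Uniform bound estimates}
We continue to assume \eqref{boot} for $t<\bar t$. Let $(x,v,t)$ satisfy \eqref{rel} and $t\le\min(\bar t,\max J_{k-1})$, and put
\[
y=\frac{x_3}{\kappa r},\qquad w=\frac{v_3}\kappa,\qquad y(s)=\frac{X_3(s)}{\kappa r},\qquad w(s)=\frac{V_3(s)}\kappa.
\]
Then $y'(s)=w(s)/r$. The quadratic variation of $w(\cdot)$ over a set of times $J$ equals $2L^9\mu^{-\alpha}r^{-1}\int_JD\,ds$. On $\cG$, Lemma \ref{lem_D} bounds it as follows:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\mbox{times}&J_{k-1}\setminus S_k&H_k\setminus S_k&J_k&S_k&\mbox{all others}\\\hline
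\mbox{quadratic variation}&CQL^\alpha&CL^\alpha&CQ&CQL^{-7}&CQL^{-11}
\end{array}
\end{equation}
The total drift of $w(\cdot)$ is at most $CQL^4\mu^\alpha r/\kappa\le CQL^9r^{1/2}\le L^{-3}$.

For $t\in J_{k-1}$, we single out three increments. They are It\^o integrals with respect to $\mathsf B_3$ over the indicated sets of physical times:
\[
Z_1=\frac1\kappa\int_{(J_{k-1}\setminus S_k)\cap[0,t]}\sqrt{2D}\,d\mathsf B_3,\qquad
Z_2=\frac1\kappa\int_{H_k\setminus S_k}\sqrt{2D_*}\,d\mathsf B_3,\qquad
Z_3=\frac1\kappa\int_{J_k}\sqrt{2D}\,d\mathsf B_3.
\]
The path meets them in this order. Since $D_*$ is constant, $Z_2$ is a centered Gaussian variable, independent of $Z_1$, with variance between $cL^\alpha$ and $CL^\alpha$. We set
\[
W=w+Z_1+Z_2,
\]
and from now on we evaluate $\eta_1$ and $\eta_2$ at $(X(0),V(0))$.

\begin{lemma}\label{lem_path}
In this setting, let $t\in J_{k-1}$ and $|w|\le L^2$. There is an event $\cG'\subset\cG$ with $\PP(\cG')\ge1-e^{-\sqrt L}$ on which
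\begin{equation}\label{path}
|\eta_1-(y-W)|+|\eta_2-(y+Z_3)|\le CL^{-3}.
\end{equation}
Moreover, on $\cG'\cap\{|\eta_1|\le2L^{-2}\}$ we have $(X(s),s)\in\cW_{k+1}$ for all $s\in J_k$.
\end{lemma}

\begin{proof}
Subtract the running integrals that define $Z_1$, $Z_2$, and $Z_3$ from the martingale part of $w(\cdot)$. By \eqref{table} and Lemma \ref{lem_D} (ii), the remaining martingale has quadratic variation at most $CQ^2L^{-7}$ on $\cG$. Let $\cG'$ be the part of $\cG$ on which this martingale stays below $L^{-3}$ and the three running integrals stay below $L$ in absolute value. By \eqref{mart},
\[
\PP(\cG\setminus\cG')\le Ce^{-cL/Q^2}.
\]
Together with \eqref{good}, this gives the probability bound.

On $\cG'$, we have $|w(s)|\le2L^2$ at all times. Furthermore, $w(s)=W+O(L^{-3})$ between $J_k$ and $H_k$, and $w(s)=W+Z_3+O(L^{-3})$ for $s\le\min J_k$. The intervals $J_k$, $H_k$, and $J_{k-1}$ have length $O(L^{-5}r)$. Hence
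\[
y(s)=y-\frac1r\int_s^tw(s')\,ds'=y-W+O(L^{-3})\qquad\mbox{for }s\in J_k.
\]
Likewise,
\[
\eta_1=y(0)+w(0)=y(r)+\frac1r\int_0^r(w(0)-w(s))\,ds=y(r)+O(L^{-3}).
\]
Since $\eta_2=\eta_1+w(0)$, we obtain \eqref{path}.

If $|\eta_1|\le2L^{-2}$, these formulas give $|X_3(s)|\le3L^{-2}\kappa r$ on $J_k$. This is smaller than $\kappa_{k+1}r_{k+1}/L_{k+1}$, which is at least $cL^{-3/2}\kappa r$.
\end{proof}

\begin{lemma}\label{lem_boot}
There is a constant $Q$ such that \eqref{boot} holds for large $k_0$.
\end{lemma}

\begin{proof}
Let $\bar t\in[0,t_*]$ be maximal such that \eqref{boot} holds for all $k$ and all $t<\bar t$. Let $t\le\min(\bar t,\max J_{k-1})$, and put
\[
\Pi(x,v,t)=\PP\big(\cG,\ g_{k,0}(X(0),V(0))\neq0\big).
\]
This vanishes unless \eqref{rel} holds. From \eqref{g0} and \eqref{FK}, we get
\begin{equation}\label{dens}
\rho_{g_k}(x,t)\le\frac{C\mu}L\sup_{\hat v}\int_\R\Pi\,dw+L^{-30}\mu.
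\end{equation}

\medskip\noindent
$\bullet$ (First bound) On the support of $g_{k,0}$, we have $|w(0)|\le3L$. Thus \eqref{mart} and \eqref{table} give
\begin{equation}\label{large}
\Pi\le2\exp\Big(-\frac{cw^2}{QL}\Big)\qquad\mbox{for }|w|\ge6L.
\end{equation}
It follows that $\rho_{g_k}\le C\mu$.

\medskip\noindent
$\bullet$ (Second bound) Let $t\in J_{k-1}$ and $|w|\le L^2$. On the support of $g_{k,0}$, we have $|\eta_1|\le2L^{-2}$. We use Lemma \ref{lem_path}, then integrate in $Z_2$, and finally apply \eqref{mart} to $Z_1$. This yields
\begin{align*}
\Pi&\le\PP\big(|y-w-Z_1-Z_2|\le3L^{-2}\big)+e^{-\sqrt L}\\
&\le CL^{-2-\alpha/2}\,\EE\exp\Big(-\frac{c|y-w-Z_1|^2}{L^\alpha}\Big)+e^{-\sqrt L}\\
&\le CL^{-2-\alpha/2}\exp\Big(-\frac{c|y-w|^2}{QL^\alpha}\Big)+Ce^{-\sqrt L}.
\end{align*}
For $|w|>L^2$, we use \eqref{large}. Then \eqref{dens} gives $\rho_{g_k}\le C\sqrt Q\,L^{-3}\mu$.

We now choose $Q$ with $C\sqrt Q\le Q/2$. Then \eqref{boot} holds with $Q/2$ for $t\le\bar t$. There are finitely many $k$, the time intervals in \eqref{boot} are closed, and each $\rho_{g_k}$ is continuous. Hence $\bar t=t_*$.
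\end{proof}

From now on, $Q$ is fixed and absorbed into $c$ and $C$.

\subsection{Proof of Proposition \ref{prop_trans}}
We argue by downward induction on $k$. Let $(x,t)\in\cW_k$, so that $|y|\le1/L$.

\medskip\noindent
$\bullet$ (The case $\lambda=0$) Assume that the gap of $g_{k+1}$ is empty. This is true for $k=n$, since $g_{n+1}=0$. Let \eqref{rel} hold and $|w|\le L^2$.

On $\cG'\cap\{|\eta_1|\le2L^{-2}\}$, the path lies in $\cW_{k+1}$ throughout $J_k$. There \eqref{junction} gives $D\le CL^{-20}\mu^\alpha$, and hence $[Z_3]\le CL^{-11}$. By \eqref{mart},
\begin{equation}\label{quiet}
\PP\big(\cG',\ |\eta_1|\le2L^{-2},\ |Z_3|>L^{-3}\big)\le2e^{-cL^5}.
\end{equation}
If $\cG'$ holds and $|Z_3|\le L^{-3}$, then $|\eta_2|<2/L$ by \eqref{path}, and $g_{k,0}$ vanishes at the endpoint. Consequently $\Pi\le2e^{-\sqrt L}$. Combining this with \eqref{dens} and \eqref{large}, we obtain $\rho_{g_k}\le L^{-20}\mu$. Thus the gap of $g_k$ is empty.

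\medskip\noindent
$\bullet$ (The case $\lambda=1$) Let $|\re\xi_k|\le2$ and $|\im\xi_k|\le\frac12$, and consider the velocities with
\begin{equation}\label{vset}
|\hat v-\hat e_k|\le\tfrac12L^{-10},\qquad|w|\le L^{\alpha/2}.
\end{equation}
Then \eqref{rel} holds. On $\cG$, the cutoffs in the first line of \eqref{g0} equal one at the endpoint. Set
\[
\cE_1=\{|y-W|\le\tfrac12L^{-2}\}.
\]
By \eqref{mart}, we have $|Z_1|\le CL^{\alpha/2}$ with probability at least $\frac12$. Integrating in $Z_2$ therefore gives
\begin{equation}\label{E1}
\PP(\cE_1)\ge cL^{-2-\alpha/2}.
\end{equation}
On $\cE_1\cap\cG'$, we have $|\eta_1|\le L^{-2}$. We claim that
\begin{equation}\label{claim}
\PP\big(\cE_1\cap\cG',\ \mbox{the last bracket in }g_{k,0}\mbox{ equals one}\big)\ge cL^{-5/2-\alpha/2}.
\end{equation}

For $k=n$, the bracket is $\zeta(\eta_2/L)$ and $g_{n+1}=0$. Thus the claim follows from \eqref{path}, \eqref{quiet}, and \eqref{E1}.

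Let $k<n$, and assume that the gap of $g_{k+1}$ is filled. On $\cE_1\cap\cG'$, the path lies in $\cW_{k+1}$ during $J_k$, and $\xi_k$ is constant along it up to $O(L^{-5})$. By \eqref{xi}, it satisfies $|\re\xi_{k+1}|\le2$ throughout $J_k$, and $|\im\xi_{k+1}|\le\frac12$ during a time at least $\ell/4$. During that time,
\[
\rho_{g_{k+1}}\ge L_{k+1}^{-4}\mu_{k+1}\ge cL^{-5}\mu,
\]
so Lemma \ref{lem_D} (i) gives $D\ge cL^{-5}\mu^\alpha$. Together with \eqref{table}, this yields constants $c_2,C_2>0$ such that
\[
c_2/L\le[Z_3]\le C_2\qquad\mbox{on }\cE_1\cap\cG'.
\]

By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY99}, we can write $Z_3=\beta([Z_3])$, possibly on an enlarged probability space. Here $\beta$ is a Brownian motion independent of the increments of $\mathsf B$ at physical times after $J_k$. In particular, $\beta$ is independent of $\cE_1$. Let
\[
\cE_2=\big\{L^{-1/2}\le\beta(q)\le L/2\ \mbox{ for all }q\in[c_2/L,C_2]\big\}.
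\]
We have $\beta(c_2/L)\ge2L^{-1/2}$ with probability at least $c$. By the reflection principle, the subsequent increments stay above $-L^{-1/2}$ for a time $C_2$ with probability at least $cL^{-1/2}$. The upper constraint fails with probability at most $2e^{-cL^2}$. Hence $\PP(\cE_2)\ge cL^{-1/2}$.

On $\cE_1\cap\cE_2\cap\cG'$, the relation \eqref{path} gives $4/L\le\eta_2\le L$, so the bracket equals one. This event has probability at least $\PP(\cE_1)\PP(\cE_2)-e^{-\sqrt L}$, which proves \eqref{claim}.

Finally, we insert \eqref{claim} into \eqref{FK} and integrate over the velocities \eqref{vset}. For large $k_0$, we find
\[
\rho_{g_k}(x,t)\ge c\,\frac\mu L\,L^{\alpha/2}\,L^{-5/2-\alpha/2}=cL^{-7/2}\mu\ge L^{-4}\mu.
\]
Thus the gap of $g_k$ is filled. \qed

\section{Nonuniqueness of classical solutions}\label{sec:main}

We now prove Theorem \ref{thm}.

\subsection{Choice of the parameters}
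The function $\mathsf K$ in Proposition \ref{prop_reg} does not depend on $(L_k)$. We may therefore set $L_0=2$ and
\[
L_{k+1}=\begin{cases}L_k+1&\mbox{if }\mathsf K\big(L_k+1,(L_k+1)^{L_k+1}\big)\le2^k,\\ L_k&\mbox{otherwise.}\end{cases}
\]
Then \eqref{Lk} holds, and $\mathsf K(L_k,L_k^{L_k})\le2^k$ for large $k$. Since $\Gamma_k=C_1L_k^{C_1}$, it follows that for each $m$,
\begin{equation}\label{slow}
\mathsf K(m,\Gamma_k)\le r_k^{-1}\qquad\mbox{for all sufficiently large }k.
\end{equation}

By \eqref{der} and interpolation,
\[
\|b_{k,0}\|_{C^{\gamma'}}+\|g_{k,0}\|_{C^{\gamma'}}\le C_{\gamma'}\,r_k^{-C_{\gamma'}}\mu_k^{1-\alpha(1+\gamma')/2}.
\]
For $\gamma'<\gamma_\alpha$, the exponent of $\mu_k$ is positive, so the right-hand side is summable by \eqref{scales}. We fix $k_0$ so large that all the preceding results apply and $\|f_0-F\|_{C^\gamma}\le\e$. The terms $p_{k,0}$ make $\rho_{f_0}$ positive outside $\Sigma$. This proves Theorem \ref{thm} (i).

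\subsection{Passing to the limit $n\to\infty$}
Let $t_\circ=r_{k_0}$, and let $x_\circ$ have $x_\circ'=z_{k_0}(t_\circ)$ and all other components zero. The point $(x_\circ,t_\circ)$ belongs to $\cT_{k_0+1}\cap\cW_{k_0+1}$, and $\xi_{k_0+1}=0$ there. Put $L=L_{k_0+1}$. Proposition \ref{prop_trans} and \eqref{junction} with $j=k_0$ give
\[
T_{f^{n,0}}(x_\circ,t_\circ)\le CL^{-20}\qquad\mbox{and}\qquad T_{f^{n,1}}(x_\circ,t_\circ)\ge cL^{-5}
\]
for every $n>k_0$. Since $k_0$ is large, the interval $I=[L^{-19},L^{-6}]$ lies between these two values.

Fix $\theta\in I$. As in Kneser's theorem for ordinary differential equations, we now use connectedness. By Proposition \ref{prop_reg} (iv), there is $\lambda_n\in[0,1]$ with
\[
T_{f^{n,\lambda_n}}(x_\circ,t_\circ)=\theta.
\]
The region $\Omega_k$ is independent of $n$ once $n>k$. By Proposition \ref{prop_reg} (iii) and a diagonal argument, a subsequence of $f^{n,\lambda_n}$ converges to a function $f$. The convergence holds in every weighted $C^m$ norm, on every compact set of $(x,t)$ that does not meet $\Sigma\times\{0\}$. The limit satisfies Proposition \ref{prop_reg} (i)--(iii) for all $k$. In view of the lower bound on the density, it solves \eqref{main} away from $\Sigma\times\{0\}$, it equals $f_0$ for $t=0$ and $x\notin\Sigma$, and $T_f(x_\circ,t_\circ)=\theta$.

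\subsection{Positivity and regularity at the initial time}
On $\Omega_k$, we have
\[
f\le2\Gamma_k\mu_k\sigma_k^{-1}e^{-|v|},\qquad\mbox{where}\qquad \Gamma_k\mu_k\sigma_k^{-1}\le\Gamma_k(\mu_k/r_k)^{1/2}\to0.
\]
Thus $f\le Ce^{-|v|}$, and $f$ extends continuously by zero to $\Sigma\times\{0\}$, where $f_0$ also vanishes.

For $t>0$, the coefficients are smooth and $D$ is positive on $[t/2,t]$. The system $\dot X=V$ with arbitrary acceleration can join any two points of the phase space in any positive time. By the support theorem \cite{SV72}, the backward path reaches the nonempty open set $\{f(t/2)>0\}$ with positive probability. The Feynman--Kac formula on $[t/2,t]$ then gives $f(t)>0$. Hence $f$ is a classical solution, which proves Theorem \ref{thm} (ii).

Finally, let $\alpha=0$, so that $\sigma_k=r_k^{1/2}$. By Proposition \ref{prop_reg} (iii) and \eqref{slow}, for $j\le m$ and large $k$,
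\[
\jb v^m|\nabla_{x,v,t}^jf|\le\mu_k\,r_k^{-1-E_m/2}\qquad\mbox{on }\Omega_k.
\]
By \eqref{scales}, every weighted derivative of $f$ therefore tends to zero faster than any power of the distance to $\Sigma\times\{0\}$. Thus $f$ is smooth on $\T^N\times[0,t_*]$. This completes the proof of Theorem \ref{thm}. \qed

\appendix
\section{Proof of Lemma \ref{lem_smooth}}\label{app}

As in \cite{IM21}, we first obtain continuity of the coefficients from a De Giorgi estimate and then bootstrap. We use the following two known results.

\medskip\noindent
\textbf{H\"older estimate} \cite{GIMV19}. Let $\mathcal Q_a=\{|y|<a^3,\ |w|<a,\ -a^2<s\le0\}$. Let $G$ be a bounded weak solution in $\mathcal Q_1$ of
\[
\pa_sG+w\cdot\nabla_yG=\nabla_w\cdot(\mathsf a\nabla_wG)+\mathsf b\cdot\nabla_wG+S,
\]
with measurable coefficients satisfying $\Lambda^{-1}\le\mathsf a\le\Lambda$ and $|\mathsf b|\le\Lambda$. Then
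\[
\|G\|_{C^{\gamma_*}(\mathcal Q_{1/2})}\le C\big(\|G\|_{L^\infty(\mathcal Q_1)}+\|S\|_{L^\infty(\mathcal Q_1)}\big),
\]
where $\gamma_*\in(0,1)$ and $C$ depend only on $N$ and $\Lambda$.

\medskip\noindent
\textbf{Maximal regularity} \cite{DY22}. Let $1<p<\infty$, and let $D_0>0$ be a constant. Let $G$ be smooth and rapidly decreasing on $\R^{2N}$, on a time interval of length at most one, and let it vanish at the initial time. Then
\begin{equation}\label{maxreg}
D_0\|\nabla_v^2G\|_{L^p}+D_0^{1/3}\|(-\Delta_x)^{1/3}G\|_{L^p}\le C_p\|(\pa_t+v\cdot\nabla_x-D_0\Delta_v)G\|_{L^p},
\end{equation}
where $C_p$ depends only on $N$ and $p$. The case of general $D_0$ follows from $D_0=1$ by dilating $(x,v)$.

\medskip
In this appendix, constants may depend on $N$, $\alpha$, $\Gamma$, and $(A_j)$, but not on $r$, $\mu$, $(x_0,t_0)$, or $l$. Exponents of $\sigma$ never depend on $\Gamma$. Note that $r\ge\sigma^2$ and $\mu^\alpha\ge\sigma^2$. We write $\tilde f=f^l/\mu$ and $\cL=\cL_{f^{l-1}}$, and we set
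\[
U_\vartheta=\{(x,t)\in U:|x-x_0|\le\vartheta\sigma r,\ t\ge t_0-\vartheta\sigma r\},\qquad 0<\vartheta\le\tfrac12.
\]
By assumption, the normalized moments $\mathbf m=\mu^{-1}\int(1,v,|v|^2)f^{l-1}\,dv$ lie in a compact set, depending only on $N$ and $\Gamma$, on which density and temperature are positive. Hence
\begin{equation}\label{coef}
\mu^{-\alpha}(D,\nu,\nu u)=\Psi(\mathbf m),\qquad c\le\mu^{-\alpha}D\le C,
\end{equation}
for a function $\Psi\in C_c^\infty$ depending only on $N$, $\alpha$, and $\Gamma$.

\medskip\noindent
$\bullet$ (Continuity of the coefficients) Fix $(x_1,t_1)\in U_{1/2}$ and $v_1\in\R^N$, and let $d=1/(8\jb{v_1})$. If $t_0\le r$, we extend $\tilde f$ to $t<0$ by free transport. On $\mathcal Q_1$, we define
\[
G(y,w,s)=\tilde f\big(x_1+rd^2sv_1+\sigma rd^3y,\ v_1+\sigma dw,\ t_1+rd^2s\big).
\]
This uses only values of $\tilde f$ over $U$. The weight $\omega_\sigma$ varies by a bounded factor on balls of radius $\sigma$, so $|G|\le C\omega_\sigma(v_1)$.

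The function $G$ solves the equation in the H\"older estimate. Where $t>0$, its coefficients are
\[
\mathsf a=\mu^{-\alpha}D,\qquad \mathsf b=\sigma d\mu^{-\alpha}\nu(v-u),\qquad S=Nrd^2\nu G.
\]
Where $t<0$, we take $\mathsf a=1$, $\mathsf b=0$, and $S=-\Delta_wG$. In both cases $|\mathsf b|\le C$ and $|S|\le C\omega_\sigma(v_1)$, by \eqref{coef} and the assumption on the initial values.

Suppose that $(x,t),(x_1,t_1)\in U_\vartheta$ and $t\le t_1$. The rescaled coordinates of $(x,v_1,t)$ have size at most $C\vartheta\jb{v_1}^4$. Therefore
\[
|\tilde f(x,v_1,t)-\tilde f(x_1,v_1,t_1)|\le C\omega_\sigma(v_1)\big(\vartheta\jb{v_1}^4\big)^{\gamma_*}.
\]
This follows from the H\"older estimate if the point lies in $\mathcal Q_{1/2}$, and from $\tilde f\le\Gamma\omega_\sigma$ otherwise. Integrating in $v_1$ and using \eqref{coef}, we obtain, for $l\ge3$,
\begin{equation}\label{osc}
|D-D_0|\le C\vartheta^{\gamma_*}D_0\quad\mbox{on }U_\vartheta,\qquad\mbox{where }D_0=D(x_0,t_0).
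\end{equation}

\medskip\noindent
$\bullet$ (Gain of regularity) Write $\mathsf d_hg=|h|^{-1/2}(g(x+h)-g(x))$. Consider an expression $g$ built from the $f^l$, possibly involving several increments $h$. We call it \emph{controlled} if, for all $p\in[2,\infty)$ and $q\ge0$, there are $\vartheta$, $C$, and $E$ such that
\[
\|\jb v^qg\|_{L^p(U_\vartheta\times\R^N)}\le C\sigma^{-E}\qquad\mbox{for }l\ge E\mbox{ and all increments }|h|\le\vartheta\sigma r.
\]
Here $E$ may depend only on $N$, $p$, $q$, and the expression. For functions of $(x,t)$ alone, we use the same definition without $v$. Moments and small translates of controlled functions are controlled. By H\"older's inequality, so are their products with controlled functions of $(x,t)$.

Let $g^0=g|_{t=0}$ if $t_0\le r$, and $g^0=0$ otherwise. Assume that the derivatives of $g^0$ up to order two are controlled. We claim that
\begin{equation}\label{gain}
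g\mbox{ and }\cL g\mbox{ are controlled}\quad\Longrightarrow\quad\nabla_vg,\ \nabla_v^2g,\mbox{ and }\mathsf d_hg\mbox{ are controlled}.
\end{equation}
By \eqref{osc}, we can choose $\vartheta$ with $|D-D_0|\le D_0/(2C_p)$ on $U_\vartheta$. Let
\[
\varphi(x,t)=\zeta\Big(\frac{2|x-x_0|}{\vartheta\sigma r}\Big)\zeta\Big(\frac{2(t_0-t)}{\vartheta\sigma r}\Big),\qquad G=\varphi\jb v^q(g-g^0).
\]
Then $G$ vanishes at the initial time of $U_\vartheta$. On $U_\vartheta$, we have
\[
|(\pa_t+v\cdot\nabla_x-D\Delta_v)G|\le\jb v^q|\cL(g-g^0)|+C\sigma^{-3}\jb v^{q+1}|g-g^0|+C\jb v|\nabla_vG|.
\]
We apply \eqref{maxreg} and absorb $(D-D_0)\Delta_vG$ into its left-hand side. The gradient term is absorbed by the interpolation inequality
\[
\|\jb v\nabla_vG\|_{L^p}\le\eta\|\nabla_v^2G\|_{L^p}+C\eta^{-1}\|\jb v^2G\|_{L^p},\qquad\eta=c\sigma^2.
\]
Since $\|\mathsf d_hG\|_{L^p}\le C\|(-\Delta_x)^{1/3}G\|_{L^p}$ for $|h|\le1$, this proves \eqref{gain}. In all the applications below, the condition on $g^0$ follows from the assumption on the initial values.

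\medskip\noindent
$\bullet$ (Spatial derivatives) Write $\mathsf d^j$ for a product $\mathsf d_{h_1}\cdots\mathsf d_{h_j}$. We prove the following statement by induction on $j$: the functions $\mathsf d^i\tilde f$ are controlled for $i\le j$, and $\mathsf d^i\nabla_v\tilde f$ and $\mathsf d^i\nabla_v^2\tilde f$ are controlled for $i<j$.

For $j=0$, this follows from $\tilde f\le2\Gamma\sigma^{-1}e^{-|v|}$. Assume the statement for $j$. We have
\[
\mathsf d_h\Psi(\mathbf m)=\Psi_1\big(\mathbf m,\mathbf m(\cdot+h)\big)\,\mathsf d_h\mathbf m,
\]
where $\Psi_1$ is smooth with bounded derivatives. Iterating this formula shows that the differences of the coefficients up to order $j$ are controlled. By the Leibniz rule, $\cL\mathsf d^j\tilde f$ is a sum of products of two factors. The first is a difference of order $i\ge1$ of a coefficient. The second is a translate of $\mathsf d^{j-i}\nabla_v^b\tilde f$ with $b\le2$, possibly multiplied by $v$. Thus $\cL\mathsf d^j\tilde f$ is controlled, and \eqref{gain} gives the statement for $j+1$.

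After multiplication by a cutoff, a bound on the $j$-th differences gives a bound in the Besov space $B^{j/2}_{p,\infty}$ with respect to $x$. This space embeds into $W^{m,p}$ for $m<j/2$. Hence all $x$-derivatives of $\tilde f$, $\nabla_v\tilde f$, $\nabla_v^2\tilde f$, and the coefficients are controlled.

\medskip\noindent
$\bullet$ (Remaining derivatives) Suppose that $\pa_x^a\pa_v^b\tilde f$ is controlled for all $a$ and all $|b|\le j+1$. Let $|b|=j$. Each term of $\cL\pa_x^a\pa_v^b\tilde f$ contains either at most $j+1$ velocity derivatives of $\tilde f$, or $j+2$ velocity derivatives and fewer than $|a|$ spatial ones. Induction on $|a|$ and \eqref{gain} therefore control all derivatives of order $j+2$ in $v$. Thus all $(x,v)$-derivatives of $\tilde f$ are controlled. By the equation, so are their first time derivatives.

The time interval of $U_\vartheta$ either has length $\vartheta\sigma r$ or contains $t=0$, where the values are bounded by assumption. In both cases, integration in time and Sobolev embedding in $(x,v)$ give pointwise bounds
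\[
\jb v^m|\nabla_{x,v}^j\tilde f|\le C\sigma^{-E}\qquad(j\le m)
\]
on a smaller set $U_\vartheta$. Finally, the equations for $f^l,f^{l-1},\dots$ and \eqref{coef} express every time derivative in terms of $(x,v)$-derivatives and their moments. Replacing the resulting constants by a nondecreasing majorant gives the function $\mathsf K$. \qed

\end{document}
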